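\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{question}{Question}
\renewcommand{\thequestion}{\Alph{question}}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\supp}{supp}
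\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Solvable groups and quantum metrics]{Word lengths on solvable groups and compact quantum metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 46L87; Secondary: 46L89, 58B34, 20F65, 20F16}
\keywords{Quantum metric spaces, crossed products, word length, solvable groups}

\begin{abstract}
We study Rieffel's question of when a word length turns a reduced group $C^*$-algebra into a compact quantum metric space, for solvable groups of exponential growth. We show that the answer is negative, for every finite generating set, for the lattices in $\mathrm{Sol}$, the solvable Baumslag-Solitar groups of exponential growth and the non-abelian free solvable groups, and also for all non-trivial wreath products over infinite groups and for Thompson's groups. We moreover prove a converse to a theorem of Christ and Rieffel: a virtually polycyclic group yields a compact quantum metric space for all length functions equivalent to a word length if and only if it is virtually nilpotent. Lastly, we answer another question of Rieffel by showing that finiteness of the diameter depends on the generating set.
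\end{abstract}

\maketitle

\section{Introduction}

One of the first examples in the metric theory of noncommutative spaces is due to Connes \cite{Con}, who noticed that multiplication by a length function $\ell$ on a discrete group $\Ga$ can serve as a Dirac operator for $C_r^*(\Ga)$. Commutators with this operator define a semi-norm $L_\ell$ on the group algebra and, by duality, an extended metric $\rho_\ell$ on the state space. We call $\ell$ \emph{metric} when $\rho_\ell$ induces the weak $*$-topology, that is, when $(C_r^*(\Ga),L_\ell)$ is a compact quantum metric space. Rieffel asked in \cite{Rie02} which word lengths are metric, and proved that all word lengths on $\zz^d$ are. The same was shown for hyperbolic groups by Ozawa and Rieffel \cite{OR} (see also \cite{Aus}) and for virtually nilpotent groups by Christ and Rieffel \cite{CR}.

Negative results are very recent. Klisse \cite{Kli} proved that no word length on the wreath product of $\zz/2\zz$ with a non-abelian free group is metric, and asked what happens for amenable groups and for groups with rapid decay. Austad and Kyed \cite{AK} then found a non-metric word length on a group with rapid decay, and one on the lamplighter group. To our knowledge, these results leave the closest relatives of the nilpotent groups undecided, and this is our first concern:

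\begin{question}\label{q:solvable}
Does the theorem of Christ and Rieffel extend to polycyclic groups? Do the basic solvable groups of exponential growth, such as the lattices in $\mathrm{Sol}$, the Baumslag-Solitar groups $BS(1,n)$ and the lamplighter groups, have any metric word length at all?
\end{question}

A metric length function gives the state space finite diameter. The following problem about this weaker property goes back to \cite{Rie02} and is recalled in \cite{Kli}:

\begin{question}\label{q:diameter}
If $\rho_\ell$ has finite diameter for one word length on $\Ga$, does it have finite diameter for all of them?
\end{question}

The $C^*$-algebras of the groups named in Question \ref{q:solvable} are, up to finite index, crossed products of commutative $C^*$-algebras by a single automorphism which is far from isometric. Kaad and Kyed \cite{KK} showed how to construct quantum metrics on such crossed products; see \cite{Lat} for a recent development. Their semi-norms are built for the purpose, whereas $L_\ell$ is imposed on us by a word metric for which there is, in general, no formula. Our first main result shows that the outcome is then quite different.

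\begin{theoremletter}[see Theorems \ref{t:cyclic} and \ref{t:wreath}]\label{t:A}
Let $\Ga$ be a finitely generated group of one of the following kinds:
\begin{enumerate}
\item $\Ga$ has a finite index subgroup $A\rtimes\zz$, with $A$ abelian and not finitely generated;
\item $\Ga$ has a finite index subgroup $\zz^d\rtimes_T\zz$, where $d\geq2$ and $T\in\GL_d(\zz)$ has no eigenvalue of modulus one;
\item $\Ga$ is a wreath product $B\wr Q$, with $B$ non-trivial and $Q$ infinite;
\item $\Ga$ is a non-abelian free solvable group;
\item $\Ga$ lies between Thompson's groups $F$ and $V$.
\end{enumerate}
Then no word length on $\Ga$ is metric.
\end{theoremletter}

The first class contains $BS(1,n)$ for $|n|\geq2$, and the second contains the fundamental groups of all closed $3$-manifolds modelled on $\mathrm{Sol}$. The third case contains Klisse's theorem, and extends the lamplighter example of Austad and Kyed from one generating set to all of them.

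The theorem of Christ and Rieffel applies to every length function which is \emph{equivalent} to a word length, meaning that it lies between two positive multiples of one. At this level of generality we can treat all polycyclic groups:

\begin{theoremletter}[see Theorem \ref{t:polycyclic}]\label{t:B}
A virtually polycyclic group is virtually nilpotent if and only if every length function equivalent to a word length is metric.
\end{theoremletter}

We stress that the non-metric length functions constructed for Theorem \ref{t:B} are not claimed to be word lengths. We do not decide whether some solvable group of exponential growth, outside the scope of Theorem \ref{t:A}, has a metric word length.

Regarding Question \ref{q:diameter}, the answer is negative, and a single Nielsen move suffices to change the outcome:

\begin{theoremletter}[see Theorem \ref{t:diameter}]\label{t:C}
Let $a$ and $t$ be the standard generators of $(\zz/2\zz)\wr\zz$. The diameter of $\rho_\ell$ is at most $2\pi$ for the word length defined by $\{a,t\}$, and it is infinite for the word length defined by $\{at,t\}$.
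\end{theoremletter}

We close the introduction with a description of the methods. One ingredient is taken from \cite{KK}, where it is developed from work of Li \cite{Li} and Rieffel \cite{Rie98}: once a semi-norm on a crossed product by $\zz$ controls the dual circle action, its metric properties are decided in the base algebra, however badly the automorphism distorts that algebra. This reduction is used directly for the upper bound in Theorem \ref{t:C}, together with the rotation argument of Ben Efraim and Lust-Piquard \cite{BL} on the discrete cube. We look for the obstruction in Theorem \ref{t:A} in the base algebra, along an orbit $a_j=t^jat^{-j}$. For comparison, in \cite[Section 4.1]{KK}, the growth of commutators along an orbit is examined level by level and damped by rescaling the Dirac operator. As our Dirac operator is fixed, we build the damping into the test elements instead. Multiplication by $a_j$ changes the length of $g$ by a large positive amount only if the geodesics to $g$ stay far from level $j$. Such $g$ form a very sparse set, and two successive averages remove their contribution. For Theorem \ref{t:B} we combine Hilbert's inequality with the exponential distortion present in solvable Lie groups, for which we refer to \cite{Osi}.

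\section{Preliminaries on length functions and quantum metrics}

Let $\Ga$ be a finitely generated group. A \emph{length function} is a proper map $\ell\colon\Ga\to[0,\infty)$ which vanishes exactly at $e$ and satisfies $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\leq\ell(g)+\ell(h)$. We regard $\cc[\Ga]$ as a subalgebra of $C_r^*(\Ga)$ through the left regular representation $\la$, and write $\tau$ for the canonical faithful trace and $\|f\|_2=\tau(f^*f)^{1/2}$. Functions on $\Ga$ are identified with multiplication operators on $\ell^2(\Ga)$, the operator given by $\ell$ being denoted by $D$. For $f\in\cc[\Ga]$ and states $\mu,\nu$ we put
\[
L_\ell(f):=\|[D,\la(f)]\|,\qquad
\rho_\ell(\mu,\nu):=\sup\{|\mu(f)-\nu(f)| \mid f\in\cc[\Ga],\ L_\ell(f)\leq1\}.
\]
We write $x\lesssim y$ when $x\leq Cy$ for a constant $C$ depending only on the group, the length function and the auxiliary data fixed in the argument at hand. We shall often use that the norm of a matrix is at most the norm of any matrix which dominates it entrywise in absolute value.

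\begin{theorem}[{\cite[Theorem 1.8]{Rie98}}]\label{t:rieffel}
The length function $\ell$ is metric if and only if the image of $\{f\in\cc[\Ga]\mid L_\ell(f)\leq1\}$ in $C_r^*(\Ga)/\cc1$ is totally bounded.
\end{theorem}

Theorems \ref{t:A} and \ref{t:B} rely on the following consequence.

\begin{lemma}\label{l:obstruction}
Suppose that $f_n\in\cc[\Ga]$ are probability measures supported in an abelian subgroup, with $\|f_n\|_2\to0$ and $\sup_nL_\ell(f_n)<\infty$. Then $\ell$ is not metric.
\end{lemma}
\begin{proof}
We have $\|\la(f_n)\|=1$, since abelian groups are amenable, and $\tau(f_n)\to0$. If $\ell$ were metric, Theorem \ref{t:rieffel} would give a norm-convergent subsequence of $f_n-\tau(f_n)1$. Its limit $x$ would satisfy $\|x\|=1$ and $\tau(x^*x)=0$, which is impossible.
\end{proof}

It suffices to control how much left multiplication can \emph{increase} the length. For $w\in\Ga$ and a non-negative $f\in\cc[\Ga]$, put
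\[
c_w(g):=\max\{\ell(wg)-\ell(g),0\},\qquad \Delta(f):=\sum_wf(w)\la(w)c_w,\qquad \check f(w):=f(w^{-1}).
\]
Evaluation on a basis vector shows that $[D,\la(w)]=\la(w)c_w-c_{w^{-1}}\la(w)$. Hence $[D,\la(f)]=\Delta(f)-\Delta(\check f)^*$ and
\begin{equation}\label{eq:onesided}
L_\ell(f)\leq\|\Delta(f)\|+\|\Delta(\check f)\|.
\end{equation}

Suppose now that $\ell$ is the word length of a finite symmetric generating set $S$. A \emph{geodesic to $g$} is a sequence of \emph{vertices} $e=p_0,p_1,\dots,p_N=g$ with $p_i^{-1}p_{i+1}\in S$ and $N=\ell(g)$.

\begin{lemma}\label{l:insert}
Let $w=w_1\cdots w_r$ be a product of commuting elements, and let $x_1,\dots,x_r$ be vertices, not necessarily distinct, of one geodesic to $g$. Then $c_w(g)\leq\sum_{i}\ell(x_i^{-1}w_ix_i)$.
\end{lemma}
\begin{proof}
Since the $w_i$ commute, we may assume that the $x_i$ occur in the given order. The claim then follows from the factorization
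\[
wg=x_1(x_1^{-1}w_1x_1)(x_1^{-1}x_2)(x_2^{-1}w_2x_2)\cdots(x_r^{-1}w_rx_r)(x_r^{-1}g),
\]
because the lengths of $x_1,x_1^{-1}x_2,\dots,x_r^{-1}g$ add up to $\ell(g)$.
\end{proof}

\section{A dynamical criterion for non-compactness}

In this section we isolate the mechanism behind Theorem \ref{t:A}. Throughout, $\ell$ is a word length on $\Ga$. Given $t,a\in\Ga$ and a subset $E\subseteq\Ga$, we put $a_j:=t^jat^{-j}$ and $E_j:=t^jE$ for $j\geq0$, and we let $Z$ denote the centralizer of $\{a_j\mid j\geq0\}$.

\begin{dfn}\label{d:gate}
The triple $(t,a,E)$ is a \emph{gate} for $\ell$ when
\begin{enumerate}
\item the elements $a_j$ commute and $E\subseteq tE$;
\item $wE\cap E=\emptyset$ for every finite product $w=\prod_{j\geq0}a_j^{\ep_j}$ with exponents $\ep_j\in\{-1,0,1\}$ not all zero;
\item there is a finite set $K\subseteq\Ga$ such that, whenever $j\geq0$ and $g\notin E_j$, every geodesic to $g$ has a vertex in $t^jZK$.
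\end{enumerate}
\end{dfn}

\begin{theorem}\label{t:gate}
A word length which admits a gate is not metric.
\end{theorem}
\begin{proof}
Fix $n\geq6$. For $0\leq k<n^2$, consider the block $I_k:=\{kn,\dots,(k+1)n-1\}$ and the set
\[
W_k:=\Big\{\prod_{j\in J}a_j \mathrel{\Big|} J\subseteq I_k,\ |J|=6\Big\}.
\]
By condition (2), different sets $J$ give different products. Let $\mu_k$ be the uniform probability measure on $W_k$, and define
\[
f_n:=\frac1{n^2}\sum_{k=0}^{n^2-1}\mu_k .
\]
Then $\|f_n\|_2^2=n^{-2}\binom n6^{-1}\to0$, so by Lemma \ref{l:obstruction} it suffices to prove that $L_\ell(f_n)\lesssim1$.

If $p=t^izy$ with $z\in Z$ and $y\in K$, and if $j\geq i$, then $p^{-1}a_jp=y^{-1}a_{j-i}y$. Hence
\begin{equation}\label{eq:conj}
\ell(p^{-1}a_j^{\pm1}p)\lesssim1+j-i\qquad\text{for all } p\in t^iZK \text{ and } j\geq i .
\end{equation}
Let $w\in W_k\cup W_k^{-1}$ and $g\in\Ga$, and fix a geodesic to $g$. We distinguish three cases.

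If $g\notin E_{(k+1)n}$, then $g\notin E_j$ for all $j\in I_k$, so the geodesic meets $t^jZK$ for each such $j$. Lemma \ref{l:insert}, applied to the six factors of $w$, and \eqref{eq:conj} with $i=j$ give $c_w(g)\lesssim1$.

If $g\in E_{(k+1)n}\setminus E_{kn}$, then the geodesic has a vertex in $t^{kn}ZK$. Using this vertex for all six factors, we get $c_w(g)\lesssim n$.

If $g\in E_{kn}$, we use the trivial bound $c_w(g)\leq\ell(w)\lesssim n^3$.

Let $P_k$ be the projection onto $\ell^2(E_{kn})$. The three cases show that $\Delta(f_n)$ is dominated entrywise by a constant multiple of
\begin{equation}\label{eq:three}
\la(f_n)+\frac1n\sum_{k=0}^{n^2-1}\la(\mu_k)(P_{k+1}-P_k)+n\sum_{k=0}^{n^2-1}\la(\mu_k)P_k .
\end{equation}
The first term is a contraction. So is the second, since the $n^2$ projections $P_{k+1}-P_k$ are mutually orthogonal, which gives $\sum_k\|(P_{k+1}-P_k)\xi\|\leq n\|\xi\|$ for all $\xi\in\ell^2(\Ga)$. For the third term, condition (2) translated by $t^{kn}$ shows that the sets $wE_{kn}$, for $w\in W_k$, are pairwise disjoint. The vectors $\la(w)P_k\xi$ are thus orthogonal, and
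\[
\|\la(\mu_k)P_k\|\leq\binom n6^{-1/2}\lesssim n^{-3}.
\]
The norm of \eqref{eq:three} is therefore bounded independently of $n$. The same argument, with $W_k^{-1}$ in place of $W_k$, bounds $\Delta(\check f_n)$, and \eqref{eq:onesided} completes the proof.
\end{proof}

\section{Semidirect products by the integers}

We now construct gates for the first two classes in Theorem \ref{t:A}.

\begin{theorem}\label{t:cyclic}
Let $\Ga$ be a finitely generated group with a finite index subgroup $\Ga_0=A\rtimes_T\zz$, where $A$ is abelian. Suppose either that $A$ is not finitely generated, or that $A=\zz^d$ with $d\geq2$ and $T$ has no eigenvalue of modulus one. Then every word length on $\Ga$ admits a gate, and hence is not metric.
\end{theorem}

The proof requires some notation. We write $A$ additively and let $t$ generate $\zz$, so that $tvt^{-1}=Tv$ for $v\in A$. Fix a word length $\ell$ with generating set $S$, and a set $R\ni e$ of representatives for the cosets $\Ga_0g$. Each $g\in\Ga$ has a unique expression
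\[
g=v(g)\,t^{k(g)}\,r(g),\qquad v(g)\in A,\quad k(g)\in\zz,\quad r(g)\in R,
\]
and we call $k(g)$ the \emph{level} of $g$. Given a geodesic $p_0,\dots,p_N=g$ with letters $s_i:=p_i^{-1}p_{i+1}$, put $k_i:=k(p_i)$, $r_i:=r(p_i)$ and $v_i:=v(r_is_i)$. Then
\begin{equation}\label{eq:expansion}
v(g)=\sum_{i=0}^{N-1}T^{k_i}v_i,\qquad k_0=0,\qquad |k_{i+1}-k_i|\leq\sigma,
\end{equation}
where the $v_i$ lie in the finite set $v(RS)$ and the integer $\sigma\geq1$ depends only on $R$ and $S$. Remark that, for fixed $c$, there is a finite set $K$ such that
\begin{equation}\label{eq:level}
|k(p)-j|\leq c\quad\Longrightarrow\quad p\in t^jAK .
\end{equation}
For $a\in A$ we have $A\subseteq Z$, so condition (3) of Definition \ref{d:gate} only asks that geodesics reach certain levels.

In the case $A=\zz^d$ we must rule out that a geodesic produces a large vector by lingering at a low level. This is done in the next two lemmas, in which $T\in\GL_d(\zz)$ has no eigenvalue of modulus one. The first is well known.

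\begin{lemma}\label{l:distortion}
We have $\ell(v)\lesssim\log(2+|v|)$ for all $v\in\zz^d$.
\end{lemma}
\begin{proof}
Let $x\in\rr^d$ belong to the expanding subspace of $T$, and let $x_i\in\zz^d$ be a point closest to $T^{-i}x$. Then $x_n=0$ for some $1\leq n\lesssim\log(2+|x|)$, and the vectors $u_i:=x_i-Tx_{i+1}$ lie in a fixed finite set. As $x_0=\sum_{i<n}T^iu_i$ equals the product $u_0\,t\,u_1\,t\cdots u_{n-1}\,t^{1-n}$, we get $\ell(x_0)\lesssim\log(2+|x|)$. The contracting subspace is treated in the same way, using $t^{-1}$. Finally, $v$ differs by a bounded vector from the sum of the lattice points closest to its expanding and contracting components.
\end{proof}

\begin{lemma}\label{l:dwell}
For a geodesic as above, put $m:=\max_{0\leq i\leq N}k_i$ and
\[
n_h:=|\{0\leq i<N\mid k_i>m-h\}| .
\]
Then $n_h\lesssim h$ for all integers $h\geq1$, uniformly over all geodesics.
\end{lemma}
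\begin{proof}
Fix $h$ with $n_h\geq1$, and call the indices counted by $n_h$ \emph{high}. For each maximal run $i,i+1,\dots,i'-1$ of high indices, replace the letters $s_i\cdots s_{i'-1}$ by a shortest word for $r_i^{-1}t^{k_{i'}-k_i}r_{i'}$.

Suppose that $i>0$ and $i'<N$. Then $k_i\in(m-h,m-h+\sigma]$ and $k_{i'}\in(m-h-\sigma,m-h]$. The replacement thus has bounded length, and since $i'$ is counted by $n_{h+\sigma}$ but not by $n_h$, there are at most $n_{h+\sigma}-n_h$ runs of this kind. There are at most two other runs. For these, $k_i,k_{i'}\in(m-h-\sigma,m]$, so the replacement has length $\lesssim h$.

Each replacement leads to the same coordinates $k$ and $r$ as the run it replaces, but leaves the coordinate $v$ unchanged. The remaining letters therefore contribute to \eqref{eq:expansion} as before, and the new word represents the element $g'$ determined by
\[
g=ug',\qquad u:=\sum_{i\text{ high}}T^{k_i}v_i\in\zz^d .
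\]
Let $i_0$ be the first high index. The new word still has a prefix representing $p_{i_0}$, and after this prefix we insert a shortest word for $p_{i_0}^{-1}up_{i_0}=r_{i_0}^{-1}(T^{-k_{i_0}}u)r_{i_0}$. The result is a word for $g$. Since $|k_i-k_{i_0}|<h$ for all high $i$, we have $|T^{-k_{i_0}}u|\leq n_hC^h$ for a constant $C$, so by Lemma \ref{l:distortion} the inserted word has length $\lesssim h+\log n_h$.

We have removed $n_h$ letters from a shortest word for $g$, and must have added at least as many. Thus
\[
n_h\lesssim(n_{h+\sigma}-n_h)+h+\log n_h .
\]
Absorbing the logarithm, we find a constant $C'$ with $n_h\leq C'(n_{h+\sigma}-n_h+h)$, and this also holds when $n_h=0$. With $\theta:=C'/(1+C')<1$ this reads $n_h\leq\theta(n_{h+\sigma}+h)$. All the numbers $n_h$ are at most $N$, so iteration yields $n_h\leq\sum_{l\geq0}\theta^{l+1}(h+l\sigma)\lesssim h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cyclic}]
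Suppose first that $A$ is not finitely generated. As $\Ga_0$ is finitely generated, $A=\sum_{j\in\zz}T^jA_0$ for a finitely generated subgroup $A_0$. The subgroups $A^-:=\sum_{j\leq0}T^jA_0$ and $A^+:=\sum_{j\geq0}T^jA_0$ cannot both equal $A$. Otherwise we would have $TA_0\subseteq\sum_{j=-b}^0T^jA_0$ and $T^{-1}A_0\subseteq\sum_{j=0}^bT^jA_0$ for some $b$, and the finitely generated group $\sum_{j=0}^bT^jA_0$ would be invariant under $T^{\pm1}$, hence equal to $A$. Replacing $t$ by $t^{-1}$ if necessary, we assume that $A^-\neq A$. Since $A$ is the increasing union of the groups $T^jA^-$, we may choose $a\in TA^-\setminus A^-$. Put
\[
E:=\{g\in\Ga\mid v(g)\in A^-\},\qquad\text{so that}\qquad E_j=\{g\in\Ga\mid v(g)\in T^jA^-\}.
\]
Condition (1) of Definition \ref{d:gate} is clear. If $w=\sum_{j=0}^i\ep_jT^ja$ with $\ep_i=\pm1$, then all terms except the last belong to $T^iA^-$, and the last does not. Hence $w\notin A^-$, which gives (2). For (3), choose $c\geq0$ with $v(RS)\subseteq T^cA^-$. If $g\notin E_j$, then by \eqref{eq:expansion} every geodesic to $g$ reaches a level greater than $j-c$. It starts at level $0\leq j$, so it has a vertex whose level is within $c+\sigma$ of $j$, and \eqref{eq:level} applies.

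Suppose next that $A=\zz^d$. Let $P$ be the projection onto the expanding subspace along the contracting one; it is non-zero since $|\det T|=1$. Choose a norm on its range and $\vartheta<1$ with $|T^{-1}x|\leq\vartheta|x|$. By \eqref{eq:expansion} and Lemma \ref{l:dwell}, there is a constant $M$ such that
\begin{equation}\label{eq:reach}
|T^{-m}Pv(g)|\leq\max_{v\in v(RS)}|Pv|\cdot\sum_{h\geq1}n_h\vartheta^{h-1}\leq M
\end{equation}
whenever $m$ is the maximal level of a geodesic to $g$. Choose $q\geq1$ with $\vartheta^q\leq1/3$ and $a\in\zz^d$ with $|Pa|>4M$, and put $E:=\{g\in\Ga\mid|Pv(g)|\leq M\}$. We claim that $(t^q,a,E)$ is a gate.

We have $E\subseteq tE$, so (1) holds. If $w=\sum_{j=0}^i\ep_jT^{qj}a$ with $\ep_i=\pm1$, then
\[
|Pw|\geq|T^{qi}Pa|\Big(1-\sum_{l\geq1}3^{-l}\Big)\geq\tfrac12|Pa|>2M,
\]
which gives (2). Finally, \eqref{eq:reach} says that $g\in t^mE$. If $g\notin t^{qj}E$, every geodesic to $g$ therefore has $m>qj$, and so it has a vertex whose level is within $\sigma$ of $qj$. By \eqref{eq:level}, this proves (3).
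\end{proof}

\section{Wreath products and Thompson's groups}

In this section we complete the proof of Theorem \ref{t:A}.

\begin{theorem}\label{t:wreath}
Let $\Ga$ be a finitely generated group which is a wreath product $B\wr Q$ with $B$ non-trivial and $Q$ infinite, a non-abelian free solvable group, or a subgroup of Thompson's group $V$ containing $F$. Then no word length on $\Ga$ is metric.
\end{theorem}

We write the elements of $B\wr Q=(\bigoplus_QB)\rtimes Q$ as $\ph q$, with $\ph\colon Q\to B$ finitely supported and $q\in Q$. Conjugation by $x\in Q$ translates supports by $x$. We fix a word length $|\cdot|$ on $Q$, with left invariant metric $d$, and put $Q_n:=\{x\in Q\mid|x|\leq n\}$. If $Q$ is not virtually cyclic, then
\begin{equation}\label{eq:quadratic}
|Q_n|\gtrsim(n+1)^2\qquad\text{for all }n\geq0
\end{equation}
by a theorem of Justin, see \cite[Chapter 3]{Man}. In this case, which includes the groups of \cite{Kli}, there is enough room for a single average to work.

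\begin{prop}\label{p:quadratic}
Suppose that $Q$ is finitely generated and not virtually cyclic, and let $\ell$ be a word length on a finitely generated subgroup $\Ga\subseteq B\wr Q$. Suppose that $a\in\bigoplus_QB$ is non-trivial, and that the elements $a_x:=xax^{-1}$, for $x\in Q$, belong to $\Ga$, commute, and satisfy $\ell(a_x)\lesssim1+|x|$. Then $\ell$ is not metric.
\end{prop}
\begin{proof}
Choose $\kappa\geq1$ such that $Q_\kappa$ contains $\supp a$, as well as $\supp\ph$ for every generator $\ph q$. For $x\in Q$ and $g=\ph q\in\Ga$, put $\delta_x(g):=d(x,\supp\ph\cup\{e\})$. We first show that
\begin{equation}\label{eq:lampcost}
c_{a_x^{\pm1}}(g)\lesssim1+\delta_x(g).
\end{equation}
Let $p_i=\ph_iq_i$ be a geodesic to $g$. Every point of $\supp\ph_i$ is within distance $\kappa$ of one of $q_0,\dots,q_{i-1}$. In particular, there is a first index $i$ with $d(q_i,x)\leq\delta_x(g)+2\kappa$, and for this index $\supp\ph_i$ is disjoint from $\supp a_x\subseteq xQ_\kappa$. Hence $p_i^{-1}a_xp_i=a_{q_i^{-1}x}$, and \eqref{eq:lampcost} follows from Lemma \ref{l:insert}.

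Put $f_n:=|Q_n|^{-1}\sum_{x\in Q_n}a_x\in\cc[\Ga]$. The fibres of $x\mapsto a_x$ have at most $|\supp a|$ elements, so $\|f_n\|_2\to0$. By Lemma \ref{l:obstruction}, \eqref{eq:onesided} and \eqref{eq:lampcost}, it suffices to prove that $\|\sum_{x\in Q_n}\la(a_x^\ep)\delta_x\|\lesssim|Q_n|$ for $\ep=\pm1$. The operator Cauchy-Schwarz inequality gives
\[
\Big\|\sum_{x\in Q_n}\la(a_x^\ep)\delta_x\Big\|^2
\leq|Q_n|\,\Big\|\sum_{x\in Q_n}\la(a_x^\ep)\delta_x^2\la(a_x^\ep)^*\Big\|
=|Q_n|\sup_{y\in\Ga}\sum_{x\in Q_n}\delta_x(a_x^{-\ep}y)^2 .
\]
So fix $y=\psi q$ and put $r_x:=\delta_x(a_x^{-\ep}y)\leq|x|$. We must show that $\sum_{x\in Q_n}r_x^2\lesssim|Q_n|$, and may restrict the sum to $X:=\{x\in Q_n\mid r_x>\kappa\}$.

For $x\in X$, the function $a_x^{-\ep}\psi$ is trivial on $\supp a_x$, so $\supp a_x\subseteq\supp\psi$. If $x,x'\in X$ and $d(x,x')>2\kappa$, it follows that $\supp a_{x'}\subseteq\supp(a_x^{-\ep}\psi)$. Thus $r_x\leq d(x,x')+\kappa\leq\frac32d(x,x')$, and likewise for $r_{x'}$. The sets
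\[
O_x:=\{z\in Q_n\mid d(z,x)<r_x/3\},\qquad x\in X,
\]
are therefore disjoint when their centres are more than $2\kappa$ apart, so each point belongs to at most $|Q_{2\kappa}|$ of them. Moreover, let $r:=\lfloor r_x/7\rfloor$ and let $z$ be the point at distance $r$ from $x$ on a geodesic from $x$ to $e$. Then $zQ_r\subseteq O_x$, and \eqref{eq:quadratic} gives $|O_x|\gtrsim r_x^2$. Hence $\sum_{x\in X}r_x^2\lesssim\sum_{x\in X}|O_x|\lesssim|Q_n|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:wreath}]
Let $\Ga=B\wr Q$, and let $a$ be a non-trivial element of $\bigoplus_QB$ supported at $e$. If $Q$ is not virtually cyclic, Proposition \ref{p:quadratic} applies. Otherwise let $t\in Q$ have infinite order, choose representatives $r$ for the finitely many cosets $\langle t\rangle r$, including $e$, and define $\eta\colon Q\to\zz$ by $\eta(t^jr):=j$. Put
\[
E:=\{\ph q\mid\eta<0\text{ on }\supp\ph\},\qquad\text{so that}\qquad E_j=\{\ph q\mid\eta<j\text{ on }\supp\ph\}.
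\]
As $a_j$ is supported at $t^j$, conditions (1) and (2) of Definition \ref{d:gate} hold. Choose $\kappa$ with $|\eta(xy)-\eta(x)|\leq\kappa$ whenever $x\in Q$ and $y\in\supp\ph\cup\{q\}$ for a generator $\ph q$. On a geodesic $p_i=\ph_iq_i$ to an element outside $E_j$, there is a first index $i$ with $\eta(q_i)\geq j-\kappa$. For this index, $\eta(q_i)\leq j$ and $\eta<j$ on $\supp\ph_i$. In the factorization $p_i=t^j(t^{-j}\ph_it^j)(t^{-j}q_i)$, the second factor thus lies in $Z$ and the third in a fixed finite set. So $(t,a,E)$ is a gate.

Next, let $\Ga$ be free solvable of rank $r\geq2$ and derived length $l\geq2$, and let $Q$ be its free solvable quotient of derived length $l-1$. Since $Q$ maps onto $\zz^r$, it is not virtually cyclic. The Magnus embedding \cite{Mag} realizes $\Ga$ as a subgroup of $\zz^r\wr Q$, compatibly with the maps onto $Q$. Let $a\neq e$ belong to the kernel of $\Ga\to Q$. As $\zz^r$ is abelian, $a_x$ is the conjugate of $a$ by any lift of $x$ to $\Ga$, and such a lift can be chosen of length $\lesssim|x|$. Proposition \ref{p:quadratic} applies again.

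Finally, let $F\subseteq\Ga\subseteq V$, acting on infinite binary sequences as in \cite{CFP}. Write $[u]$ for the set of sequences with prefix $u$, and call $g$ \emph{rigid} on $[u]$ if there is a word $u'$ with $g(ux)=u'x$ for all $x$. Each element of $V$ is rigid on $[u]$ for all sufficiently long words $u$. Choose $t\in F$ with $t(0x)=00x$, and a non-trivial $a\in F$ supported in $[01]$. The $a_j$ are supported in the disjoint sets $[0^{j+1}1]\subseteq[0]$. Put
\[
E:=\{g\mid g^{-1}\text{ is rigid on }[0]\},\qquad\text{so that}\qquad E_j=\{g\mid g^{-1}\text{ is rigid on }[0^{j+1}]\}.
\]
Condition (1) is clear. An element $w$ as in (2) preserves $[0]$ and acts non-trivially on it. The maps $g^{-1}$ and $g^{-1}w^{-1}$ then have different restrictions to $[0]$ with the same image, so they cannot both be rigid there. This gives (2).

For (3), note that $e\in E_j$. A geodesic to an element outside $E_j$ thus has a vertex $p\in E_j$ with $ps\notin E_j$ for a generator $s$. Then $p^{-1}t^j$ maps $[0]$ rigidly onto a set $[u]$ on which $s^{-1}$ is not rigid, and only finitely many words $u$ can occur in this way. For each of them, fix $y_u\in\Ga$ mapping $[0]$ rigidly onto $[u]$. Now $y_u^{-1}p^{-1}t^j$ is the identity on $[0]$ and hence lies in $Z$, so that $p\in t^jZy_u^{-1}$. Thus $(t,a,E)$ is a gate, and Theorem \ref{t:gate} finishes the proof.
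\end{proof}

\section{Length functions on polycyclic groups}

Christ and Rieffel proved in \cite{CR} that a length function is metric if its balls satisfy $|\{\ell\leq2r\}|\lesssim|\{\ell\leq r\}|$ for $r\geq1$. On a finitely generated virtually nilpotent group, the word balls of radius $r$ have size comparable to a fixed power of $r$, see \cite[Chapter 4]{Man}, so every length function equivalent to a word length is metric. Theorem \ref{t:B} therefore follows from the next result.

\begin{theorem}\label{t:polycyclic}
Let $\Ga$ be virtually polycyclic and not virtually nilpotent. Then $\Ga$ has a length function which is equivalent to a word length and is not metric.
\end{theorem}

We begin with some standard structure theory, for which we refer to \cite{Seg} and \cite[Chapter II]{Rag}. By the Auslander-Swan theorem we may assume that $\Ga\subseteq\GL_d(\zz)$. The identity component of the Zariski closure of $\Ga$ is solvable, and it intersects $\Ga$ in a finite index subgroup $\Ga_0$. By the Lie-Kolchin theorem, the unipotent elements of $\Ga_0$ form a normal subgroup $N$ of $\Ga$ which contains $[\Ga_0,\Ga_0]$. By Mal'cev's theory, the real span $\fn$ of $\log N$ is a nilpotent Lie algebra and $N$ is a cocompact lattice in $U:=\exp\fn$. Moreover, $\Lambda:=\fz\cap\log N$ is a lattice in the centre $\fz$ of $\fn$.

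It follows that $G:=U\Ga$ is a closed subgroup of $\GL_d(\rr)$ in which $\Ga$ is a cocompact lattice. Let $|\cdot|_G$ be the word length of a compact symmetric generating neighbourhood of $e$ in $G$. By the \v{S}varc-Milnor lemma, its restriction to $\Ga$ is equivalent to a word length.

\begin{lemma}\label{l:central}
The $\Ad(G)$-invariant linear subspace
\[
\fv:=\{X\in\fz\mid|\exp(sX)|_G=O(\log|s|)\text{ as }|s|\to\infty\}
\]
is non-zero.
\end{lemma}
\begin{proof}
Suppose that all eigenvalues of all the maps $\Ad(\gamma)|_\fn$, for $\gamma\in\Ga$, have modulus one. These maps preserve the $\zz$-span of $\log N$, which is a lattice in $\fn$ because it consists of rational matrices with bounded denominators. By Kronecker's theorem, the eigenvalues are then roots of unity of bounded order. As $\Ad(\Ga_0)$ is triangularizable over $\cc$, a finite index subgroup $\Ga_1\subseteq\Ga_0$ acts unipotently on $\fn$. The lower central series of $\fn$ can then be refined to a chain of $\Ga_1$-invariant ideals with trivial action on the successive quotients. Since $[\Ga_1,\Ga_1]\subseteq U$, this makes $\Ga_1$ nilpotent, contrary to our assumption.

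There are thus $\gamma\in\Ga$ and $0\neq X_0\in\fn$ such that $\Ad(\gamma)^kX_0\to0$ exponentially as $k\to\infty$. The identity $\exp(sX_0)=\gamma^{-k}\exp(s\Ad(\gamma)^kX_0)\gamma^k$ gives $|\exp(sX_0)|_G=O(\log|s|)$. Choose $r\geq0$ maximal such that
\[
X:=[Y_r,[\dots,[Y_1,X_0]\dots]]\neq0
\]
for some $Y_1,\dots,Y_r\in\fn$. Then $X\in\fz$. By maximality and the Jacobi identity, every bracket of more than $r+1$ elements, one of which is $X_0$, vanishes. The Baker-Campbell-Hausdorff formula therefore shows that the iterated group commutator of $\exp(sX_0)$ with $\exp Y_1,\dots,\exp Y_r$ equals $\exp(sX)$. Hence $X\in\fv$.
\end{proof}

The analytic input is the following form of Hilbert's inequality.

\begin{lemma}\label{l:hilbert}
Let $n\geq1$, and let $h\colon\zz\to\rr$ satisfy $\sum_{|l-i|\leq n}|h(l+1)-h(l)|\leq M$ for all $i\in\zz$. Then, for all non-negative $\xi,\eta\in\ell^2(\zz)$,
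\[
\sum_{0<j-i\leq n}\frac{|h(j)-h(i)|}{j-i}\,\xi(i)\eta(j)\leq\pi M\|\xi\|\|\eta\| .
\]
\end{lemma}
\begin{proof}
Put $b_l:=|h(l+1)-h(l)|$, so that $|h(j)-h(i)|\leq\sum_{i\leq l<j}b_l$, and let $\xi_l,\eta_l$ be the restrictions of $\xi,\eta$ to $[l-n,l+n]$. For each $l$, the matrix $(1/(j-i))_{i\leq l<j}$ is the Hilbert matrix, which has norm $\pi$. The left hand side is thus at most
\[
\pi\sum_lb_l\|\xi_l\|\|\eta_l\|\leq\pi\Big(\sum_lb_l\|\xi_l\|^2\Big)^{1/2}\Big(\sum_lb_l\|\eta_l\|^2\Big)^{1/2}\leq\pi M\|\xi\|\|\eta\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:polycyclic}]
The subgroup $H:=\exp\fv$ is normal in $G$, so the functions
\[
\ell_H(g):=\min_{v\in H}|vg|_G\qquad\text{and}\qquad\nu(g):=\log\|g\|+\log\|g^{-1}\|
\]
are non-negative, symmetric and subadditive on $G$. Define a length function on $\Ga$ by $\ell(e):=0$ and $\ell(g):=1+\ell_H(g)+\nu(g)$ for $g\neq e$. Clearly $\ell(g)\lesssim|g|_G$. Conversely, write $g=vg'$ with $v\in H$ and $|g'|_G=\ell_H(g)$. Expanding $\log v$ in a basis of $\fv$, and using that $\log v$ is a polynomial in the unipotent matrix $v$, we get for $g\neq e$ that
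\[
|v|_G\lesssim\log(2+\|\log v\|)\lesssim1+\nu(v)\leq1+\nu(g)+\nu(g')\lesssim\ell(g).
\]
Hence $|g|_G\lesssim\ell(g)$, and $\ell$ is equivalent to a word length.

Fix $0\neq X\in\fv$, and for $m\geq1$ let $Y_m\in\Lambda$ be a point closest to $mX$. For $n\geq2$, put
\[
f_n:=\Big(\sum_{m=1}^n\frac1m\Big)^{-1}\sum_{m=1}^n\frac1m\,\la(\exp Y_m)\in\cc[\Ga].
\]
This is a probability measure on the abelian group $\exp\Lambda$. The fibres of $m\mapsto Y_m$ have bounded size, so $\|f_n\|_2\lesssim1/\log n$. By Lemma \ref{l:obstruction}, it remains to bound $L_\ell(f_n)$.

The commutator $[D,\la(f_n)]$ is a direct sum over the cosets $\exp(\Lambda)g$. Fix $g\in\Ga$ and define $h\colon\fz\to\rr$, using the Hilbert-Schmidt norm, by
\[
h(Y):=\log\|\exp(Y)g\|_{\mathrm{HS}}+\log\|g^{-1}\exp(-Y)\|_{\mathrm{HS}} .
\]
All constants below are independent of $g$. The function $h(Y)$ differs from $\nu(\exp(Y)g)$ by at most $\log d$, and
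\begin{equation}\label{eq:loglip}
|h(Y)-h(Y')|\leq\nu(\exp(Y-Y'))\lesssim\log(2+\|Y-Y'\|).
\end{equation}
Moreover, $\ell_H(\exp Y_m)\leq|\exp(Y_m-mX)|_G\lesssim1$. Multiplication by $\exp Y_m$ thus changes the length of $\exp(Y)g$ by at most a constant plus $|h(Y+Y_m)-h(Y)|$. It therefore suffices to prove, for non-negative unit vectors $\xi,\eta\in\ell^2(\Lambda)$, that
\begin{equation}\label{eq:goal}
\sum_{Y\in\Lambda}\sum_{m=1}^n\frac{|h(Y+Y_m)-h(Y)|}{m}\,\xi(Y)\eta(Y+Y_m)\lesssim\log n .
\end{equation}

Choose a bounded fundamental domain $\Omega$ for $\Lambda$ in $\fz$, and normalize Lebesgue measure so that $\Omega$ has measure one. Choose $\kappa$ with $\|\omega\|\leq\kappa$ and $\|\omega+mX-Y_m\|\leq\kappa$ for all $\omega\in\Omega$ and $m\geq1$. For $Y\in\fz$, let $\tilde\xi(Y)$ be the maximum of $\xi$ over the lattice points within distance $\kappa$ of $Y$, and define $\tilde\eta$ likewise. These functions have norm $\lesssim1$ in $L^2(\fz)$. Integrating over the sets $Y+\Omega$ and using \eqref{eq:loglip}, we bound the left hand side of \eqref{eq:goal} by
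\[
\int_\fz\sum_{m=1}^n\frac{C+|h(Y+mX)-h(Y)|}{m}\,\tilde\xi(Y)\tilde\eta(Y+mX)\,dY
\]
for a constant $C$, whose contribution is $\lesssim\log n$.

For fixed $Y$, the function $s\mapsto\exp(2h(Y+sX))$ is a polynomial of degree less than $4d$. Hence $s\mapsto h(Y+sX)$ has at most $4d$ intervals of monotonicity, and by \eqref{eq:loglip} its total variation on any interval of length $2n+1$ is $\lesssim\log n$. We apply Lemma \ref{l:hilbert} on each set $Y+\zz X$, integrate over $\fz/\zz X$, and use the Cauchy-Schwarz inequality. This gives \eqref{eq:goal} and proves the theorem.
\end{proof}

\section{The diameter of the lamplighter group}

In this final section, $\Ga=A\rtimes\zz$ is the lamplighter group. Here $A$ is the group of finite subsets of $\zz$ under symmetric difference, $t\ph t^{-1}=\ph+1$ and $a=\{0\}$. Let $\ell_1$ and $\ell_2$ be the word lengths defined by $\{a,t\}$ and $\{at,t\}$, respectively.

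\begin{theorem}\label{t:diameter}
For all $f\in\cc[\Ga]$ we have $\|f-\tau(f)1\|\leq\pi L_{\ell_1}(f)$, so that $\rho_{\ell_1}$ has diameter at most $2\pi$. On the other hand, the $\rho_{\ell_2}$-distance from $\tau$ to the trivial character is infinite.
\end{theorem}

A shortest walk on $\zz$ from $0$ to $k$ which covers an interval $I\supseteq\{0,k\}$ has $2\diam(I)-|k|$ steps. With the first generating set, the lamp $j$ is switched at unit cost when the walk is at $j$. With the second, it may be switched at no cost when the walk crosses the edge $[j,j+1]$. This gives the familiar formulae
\begin{align}
\ell_1(\ph t^k)&=|\ph|+2\diam(\ph\cup\{0,k\})-|k|,\label{eq:l1}\\
\ell_2(\ph t^k)&=2\diam(\ph\cup(\ph+1)\cup\{0,k\})-|k|.\label{eq:l2}
\end{align}
Consider the functions $\mathcal K(\ph t^k):=k$ and $\mathcal N(\ph t^k):=|\ph|$. The first generates the dual action on $C_r^*(\Ga)=C^*(A)\rtimes\zz$.

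\begin{lemma}\label{l:dominate}
For $f\in\cc[\Ga]$, both $\|[\mathcal K,\la(f)]\|$ and $\|[\mathcal N,\la(f)]\|$ are at most $L_{\ell_1}(f)$.
\end{lemma}
\begin{proof}
Right translations commute with $\la(f)$, so for each $g$ the commutator of $\la(f)$ with the function $x\mapsto\ell_1(xg)$ has norm $L_{\ell_1}(f)$. Take $g_n^\pm:=\{-2n,2n\}t^{\pm n}$. For fixed $x=\ph t^k$ and large $n$, formula \eqref{eq:l1} gives
\[
\ell_1(xg_n^\pm)=7n+2+|\ph|\mp k .
\]
The corresponding commutators thus converge entrywise to $[\mathcal N\mp\mathcal K,\la(f)]$, and these two operators have norm at most $L_{\ell_1}(f)$. Now take half of their sum and half of their difference.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:diameter}]
Let $L_{\ell_1}(f)\leq1$. As in \cite[Lemma 4.3 and Theorem 5.1]{KK}, we first pass to the base algebra by averaging over the dual action:
\[
f_0:=\frac1{2\pi}\int_{-\pi}^\pi e^{is\mathcal K}\la(f)e^{-is\mathcal K}\,ds\in\cc[A].
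\]
By Lemma \ref{l:dominate}, the integrand is within distance $|s|$ of $\la(f)$, so $\|f-f_0\|\leq\pi/2$. We also have $\tau(f_0)=\tau(f)$, and $L_{\ell_1}(f_0)\leq1$ since $e^{is\mathcal K}$ commutes with $D$.

In the base algebra we rotate as in \cite{BL}. Choose a finite set $J\subseteq\zz$ such that $f_0$ is supported on subsets of $J$. For a character $\chi$ of $A$, let $\xi_\chi\in\ell^2(\Ga)$ be the unit vector with value $2^{-|J|/2}\chi(\ph)$ at each $\ph\subseteq J$ and value zero elsewhere. For $\psi\subseteq J$ we have
\[
\langle\xi_\chi,e^{is\mathcal N}\la(\psi)e^{-is\mathcal N}\xi_\chi\rangle
=\chi(\psi)\,2^{-|J|}\sum_{\ph\subseteq J}e^{is(|\psi\triangle\ph|-|\ph|)}
=\chi(\psi)(\cos s)^{|\psi|}.
\]
The function $s\mapsto\langle\xi_\chi,e^{is\mathcal N}\la(f_0)e^{-is\mathcal N}\xi_\chi\rangle$ thus equals $\chi(f_0)$ at $s=0$ and $\tau(f_0)$ at $s=\pi/2$. It is $1$-Lipschitz by Lemma \ref{l:dominate}. Taking the supremum over $\chi$ gives $\|f_0-\tau(f_0)1\|\leq\pi/2$, and the first assertion follows.

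For the second assertion, let $A_i\subseteq A$ be the group of subsets of $\{0,\dots,i-1\}$, with $A_0$ trivial, and put
\[
p_i:=2^{-i}\sum_{\psi\in A_i}\la(\psi),\qquad f_n:=\sum_{i=1}^np_i .
\]
The trivial character, which is a state on $C_r^*(\Ga)$ by amenability, takes the value $n$ at $f_n$, whereas $\tau(f_n)<1$. It therefore suffices to show that $L_{\ell_2}(f_n)\leq60$.

The commutator $[D,f_n]$ is a direct sum over the cosets $A_n\ph t^k$, where $\ph$ is disjoint from $\{0,\dots,n-1\}$. Identify such a coset with $A_n$, let $P_r$ be the projection onto $\ell^2(A_r)$, and put $m:=\max((\ph+1)\cup\{0,k\})\geq0$. On this coset, the minimum of the set appearing in \eqref{eq:l2} is constant. Its maximum, at $\psi\in A_n$, is the least $r\geq m$ with $\psi\in A_r$. Hence $D$ is equal to a constant minus $2\sum_{m\leq r<n}P_r$.

If $r\geq i$, then $P_r$ commutes with $p_i$. If $r<i$, then $P_rp_i$ is the rank one operator $2^{(r-i)/2}\xi_r\xi_i^*$, where $\xi_r$ is the normalized indicator function of $A_r$. Thus
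\[
[D,f_n]=2(X^*-X),\qquad X:=\sum_{m\leq r<i\leq n}2^{(r-i)/2}\xi_r\xi_i^* .
\]
The Gram matrix $\langle\xi_r,\xi_i\rangle=2^{-|r-i|/2}$ has norm at most $\sum_{l\in\zz}2^{-|l|/2}<6$, and the matrix of coefficients of $X$ has norm at most $\sum_{l\geq1}2^{-l/2}<5/2$. It follows that $\|X\|\leq15$, and hence that $L_{\ell_2}(f_n)\leq60$.
\end{proof}

\end{document}
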